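\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\diag}{diag}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{A Short Proof of the Kesten--Stigum Threshold for Block Models\\ with Three or Four Communities and Large Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mossel, Sly and Sohn proved that in the sparse block model with $q=3$ or $q=4$ communities and large average degree, detection is impossible at and below the Kesten--Stigum bound. We give a short, self-contained proof that can be checked by hand. One argument covers both values of $q$, the ferromagnetic and antiferromagnetic regimes, and the critical point.

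The proof shows that the magnetization of the broadcast process, corrected by a term built from its third and fourth moments, is subadditive along a tree. The only step special to $q\le 4$ is an elementary polynomial inequality. Since the argument works on each fixed tree, it also gives nonreconstruction on Galton--Watson trees with no tail assumption on the offspring distribution, and on general trees when the channel is sufficiently noisy.
\end{abstract}

\section{Introduction}

The purpose of this paper is to give a simple proof of the main theorem of Mossel, Sly and Sohn \cite{MSS}, which locates the detection threshold of the following model.

\begin{defn}(\textit{The stochastic block model})
Fix $q\ge2$ and $a,b>0$. Give the vertices $u\in[n]$ independent uniform colors $\sigma_u\in[q]$. Given the colors, join each pair of vertices independently, with probability $a/n$ if their colors agree and $b/n$ if not. We write $G\sim\mathcal G(n,q,\frac an,\frac bn)$ for the resulting graph.
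\end{defn}

The natural parameters are the average degree and the second eigenvalue,
\[
d=\frac{a+(q-1)b}{q},\qquad \la=\frac{a-b}{a+(q-1)b}.
\]
Decelle, Krzakala, Moore and Zdeborov\'a \cite{DKMZ} predicted that the colors can be detected efficiently above the Kesten--Stigum (KS) bound $d\la^2=1$, and that for small $q$ they cannot be detected at all below it. The second prediction was refined in \cite{RSZ}. The first is now a theorem for every $q$ \cite{AS}. The second was proved for $q=2$ in \cite{MNS}, and for $q=3,4$ and large $d$ in \cite{MSS}.

\subsection{Main results for the block model}

An estimator $\hat\sigma=\hat\sigma(G)\in[q]^n$ \emph{detects} if, after the best renaming of the colors, its expected fraction of correct vertices has limit superior larger than $1/q$. The following is the theorem of \cite{MSS}, together with its two point form.

\begin{thm}\label{thm:SBM}
There is a universal constant $d_0$ such that the following holds for $q\in\{3,4\}$, $d\ge d_0$ and $d\la^2\le1$. For $G\sim\mathcal G(n,q,\frac an,\frac bn)$ and every estimator $\hat\sigma(G)$,
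\begin{equation}\label{eq:overlap}
\lim_{n\to\infty}\frac1n\,\E\Big[\max_{\Gamma\in S_q}\big|\{u:\hat\sigma_u=\Gamma(\sigma_u)\}\big|\Big]=\frac1q.
\end{equation}
Moreover, for fixed vertices $u\ne v$ and any color $i$,
\begin{equation}\label{eq:twopoint}
\P(\sigma_u=i\mid G,\sigma_v=1)\longrightarrow 1/q\quad\text{in probability.}
\end{equation}
\end{thm}

Some lower bound on $d$ is needed, since for $q=4$, $\la<0$ and small $d$ detection can be possible below the KS bound \cite{AS}.

\subsection{Main results for the broadcast model}

As in \cite{MNS,MSS}, the work lies in a statement about trees. All our trees are rooted and locally finite.

\begin{defn}(\textit{The broadcast model})
Give the root $\rho$ of a tree $T$ a uniform color in $[q]$. Each child of a vertex of color $i$ independently receives color $j$ with probability
\[
P(i,j)=\la\one(i=j)+(1-\la)/q.
\]
Let $\sigma(\ell)$ denote the colors at depth $\ell$. There is \emph{nonreconstruction} on $T$ if, for all $i,j$, the total variation distance between the laws of $\sigma(\ell)$ given $\sigma_\rho=i$ and given $\sigma_\rho=j$ tends to $0$ as $\ell\to\infty$.
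\end{defn}

Write $|v|$ for the depth of $v$. A \emph{cutset} is a set of vertices that meets every infinite path from the root. The \emph{branching number} $\br(T)$ of an infinite tree is the supremum of those $r$ for which $\sum_{v\in\Pi}r^{-|v|}$ is bounded away from $0$ over all cutsets $\Pi$.

\begin{thm}\label{thm:tree}
There is a universal constant $\la_0>0$ such that for $q\in\{3,4\}$ and $|\la|\le\la_0$ there is nonreconstruction
\begin{enumerate}
\item[(a)] on almost every Galton--Watson tree, for any offspring distribution whose mean $d$ satisfies $d\la^2\le1$;
\item[(b)] on every infinite tree with $\br(T)\la^2<1$.
\end{enumerate}
\end{thm}

If $d\ge\la_0^{-2}$ and $d\la^2\le1$, then $|\la|\le\la_0$. So part (a) contains the nonreconstruction theorem of \cite{MSS}, and removes its exponential moment and tightness assumptions. Part (b) answers, for small $|\la|$, the question about general trees raised there.

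\medskip\noindent\emph{Earlier proofs.}
Sly \cite{Sly} treated $q=3$ on regular trees of large degree, and \cite{MSS} extends his method. When the magnetization is small, its recursion is expanded, for $q=4$ exactly to third order, which requires sharp asymptotics for two further moments. To show that it becomes small, one uses a central limit theorem and then an inequality for a Gaussian integral that is verified by computer.

Recent preprints of OpenAI prove that the KS bound is tight on regular and Poisson trees of \emph{every} degree for $q=3$ \cite{O3}, and for $q=4$ with $\la\ge0$ \cite{O4}. The latter result is extended to trees of bounded degree in \cite{Ocap}. These results reach small degrees, which ours do not. They rely on computer verification, and they do not cover $q=4$ with $\la<0$. For that case the only earlier proof we know is the one in \cite{MSS}.

The proof below makes no distinction between small and large magnetization. It needs no exact third order coefficients, no normal approximation and no computer, and it uses no result from these papers.

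\section{Proof overview}

\subsection{From the broadcast model to the block model}

The following reduction is due to \cite{MNS} for $q=2$ and appears in \cite{MSS} for general $q$. Section \ref{sec:graph} gives a short proof by the method of \cite{MNS}, which was also used for several communities in \cite{GLM}.

\begin{thm}\label{thm:transfer}
If there is nonreconstruction at $\la$ on almost every Poisson$(d)$ Galton--Watson tree, then \eqref{eq:overlap} and \eqref{eq:twopoint} hold for the block model with parameters $(d,\la)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:SBM}]
Take $d_0=\la_0^{-2}$ and combine Theorems \ref{thm:tree}(a) and \ref{thm:transfer}.
\end{proof}

\subsection{Analysis of the broadcast model}\label{sec:setup}

From now on $q\in\{3,4\}$. Vectors in $\R^q$ are multiplied coordinatewise, and $\av z=\frac1q\sum_iz_i$. We use the standard description of an observation by the law of its posterior \cite{MM}. Given an observation $O$ of a uniform color $s$, put $x_i=q\,\P(s=i\mid O)-1$. This vector lies in the simplex
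\[
\Delta=\{x\in\R^q:\av x=0,\ x_i\ge-1\text{ for all }i\},
\]
and $1+x_i$ is the density of the law of $O$ given $s=i$ with respect to the law of $O$. By a \emph{law} we mean a probability measure $\nu$ on $\Delta$ that is invariant under permutations of the coordinates. We write $F(\nu)=\int F\,d\nu$ for a function $F$ on $\Delta$.

Bayes' rule gives two operations on laws. An observation of a child with vector $x$ is an observation of its parent with vector $\la x$. We write $\nu^\la$ for the image of $\nu$ under $x\mapsto\la x$. Next, take two observations that are independent given $s$, with vectors $x\sim\nu$ and $y\sim\eta$. Their joint distribution has density $\av{(1+x)(1+y)}=1+\av{xy}$ with respect to the product of its marginals. So the pair has the law $\nu*\eta$ defined by
\begin{equation}\label{eq:star}
F(\nu*\eta)=\iint(1+\av{xy})\,F\Big(\frac{(1+x)(1+y)}{1+\av{xy}}-1\Big)\,\nu(dx)\,\eta(dy).
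\end{equation}
Let $\nu_\ell(T)$ be the law attached to the observation $\sigma(\ell)$ of $\sigma_\rho$. If $T_1,\dots,T_\gamma$ are the subtrees at the children of the root, then
\begin{equation}\label{eq:rec}
\nu_{\ell+1}(T)=\nu_\ell(T_1)^\la*\cdots*\nu_\ell(T_\gamma)^\la,
\end{equation}
where the empty product is $\delta_0$.

Let $A(x)=\av{x^2}/(q-1)$. Then $A(\nu_\ell(T))$ is $q/(q-1)$ times the \emph{magnetization} of \cite{Sly,MSS}. The total variation distance in the definition of nonreconstruction equals $\frac12\int|x_i-x_j|\,d\nu_\ell(T)$. Hence nonreconstruction is equivalent to $A(\nu_\ell(T))\to0$.

We measure the higher moments of a law by
\[
D(\nu)=\Big|\int\av{x^3}\,d\nu\Big|+\int\av{x^4}\,d\nu,\qquad R(\nu)=\frac{D(\nu)^2}{A(\nu)},\qquad R(\delta_0)=0.
\]
On $\Delta$ we have $A(x)\le1$ and $|x_i|\le3$. With Jensen's inequality this gives, for every law,
\begin{equation}\label{eq:basic}
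A\le1,\qquad A^2\le D\le36A,\qquad A^3\le R\le36^2.
\end{equation}
Since $D(\nu^\la)\le|\la|^3D(\nu)$, an edge contracts $R$ more strongly than $A$:
\begin{equation}\label{eq:edge}
A(\nu^\la)=\la^2A(\nu),\qquad R(\nu^\la)\le\la^4R(\nu).
\end{equation}
Call a law \emph{weak} if it is supported on $\{\|y\|_\infty\le1/2\}$. Every $\nu^\la$ with $|\la|\le1/6$ is weak. Our main estimate is the following.

\begin{prop}\label{prop:main}
There are universal constants $\kappa,K>0$ such that for every finite family of weak laws $\eta_j$, their product $\nu$ under $*$ satisfies
\[
A(\nu)+2\kappa R(\nu)\le\sum_j\big(A(\eta_j)+KR(\eta_j)\big).
\]
\end{prop}

By \eqref{eq:edge} the large constant $K$ is harmless when $|\la|$ is small. So $A+\kappa R$ is subadditive along the tree, with $\kappa R$ to spare, and this spare term settles the critical case.

To prove the proposition we add the factors one at a time, and regard the running sum of the $A(\eta_j)$ as a time $t$. Up to errors controlled by $D$, expectations evolve under a second order differential operator $L$ (Lemma \ref{lem:step}). In particular $A$ grows at rate $1-H$ for a polynomial $H$. Although $H$ takes both signs, it satisfies $LH+3H\ge A/3$ pointwise (Lemma \ref{lem:key}). This forces the mean of $H$ up to order $t^2$, and hence $A\le t-ct^3$, again up to errors (Lemma \ref{lem:sum}).

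Several ingredients have precedents. Adding one branch at a time is the method of \cite{BCMR} for binary channels. The extra factor of $\la$ gained by higher moments is exploited in \cite{MSS}. The closest argument is that of \cite{O4}, which gets a cubic saving by propagating the nonnegativity of the mean of an auxiliary polynomial. Its polynomial has degree six, and its inequalities are certified by computer. The sequel \cite{Ocap} corrects the magnetization by a multiple of its cube, and uses an expansion like the one in our proof of \eqref{eq:stepA}. Finally, $L$ generates the posterior under Gaussian observations, also known as stochastic localization \cite{EM}. Computing $LA$ and $LH$ thus amounts to differentiating the minimum mean square error twice, as done for scalar signals in \cite{GWSV}. What we believe to be new is Lemma \ref{lem:key} and its use with the functional $R$.

\medskip\noindent\textbf{Notation.} The letters $c,C$ denote positive universal constants that may change from line to line. Constants in $O_F(\cdot)$ may depend on the polynomial $F$. A law has mean zero and $\Delta$ is bounded, so
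\begin{equation}\label{eq:poly}
F(\nu)=O_F(A(\nu))\qquad\text{for every polynomial $F$ with }F(0)=0.
\end{equation}

\section{One step estimates of the magnetization}

\subsection{Adding one branch}

Write $X=1+x$, and define a symmetric matrix $M=M(x)$ and an operator $L$ on polynomials by
\[
M=\diag(X)-\tfrac1qXX^{\mathsf T},\qquad LF=\tfrac q2\tr(M^2\nabla^2F).
\]
For $x\in\Delta$, the matrix $M/q$ is the covariance matrix of the indicator vector of a color with distribution $X/q$. So $M$ is positive semidefinite and $M\one=0$. Put
\[
V=\tr M^2,\qquad H=1-LA=1-\frac{V}{q-1}.
\]
Then $H\le1$. Also $H(0)=0$, since $M(0)$ is a projection of rank $q-1$.

\begin{lemma}\label{lem:step}
Let $\nu$ be a law and $\eta$ a weak law, and put $\theta=A(\eta)$ and $\eps=D(\eta)$. For every polynomial $F$,
\begin{equation}\label{eq:stepF}
F(\nu*\eta)=F(\nu)+\theta\,LF(\nu)+O_F(\eps).
\end{equation}
Moreover,
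\begin{equation}\label{eq:stepA}
\tfrac23\theta\,(1-H(\nu))\le A(\nu*\eta)-A(\nu)\le\theta\,(1-H(\nu))+C\eps A(\nu).
\end{equation}
\end{lemma}

\begin{proof}
Let $x\sim\nu$ and $y\sim\eta$ be independent, and put $u=\av{xy}=\av{Xy}$. Since $X\ge0$ and $\av X=1$, we have $|u|\le1/2$. As $My=X(y-u)$, formula \eqref{eq:star} reads
\[
F(\nu*\eta)=\E\Big[(1+u)\,F\Big(x+\frac{My}{1+u}\Big)\Big].
\]
The coordinates of $y$ are exchangeable and sum to zero. Therefore
\[
\E y=0,\qquad \E yy^{\mathsf T}=\theta\,(qI-\one\one^{\mathsf T}),\qquad
\E y_1^2y_2=-\frac{\E y_1^3}{q-1},\qquad \E y_1y_2y_3=\frac{2\,\E y_1^3}{(q-1)(q-2)}.
\]
In particular every third moment of $y$ is at most $\eps$ in absolute value. Also $\E|y|^4\le C\eps$.

Taylor expansion in $y$ gives, uniformly in $x\in\Delta$,
\[
(1+u)F\Big(x+\frac{My}{1+u}\Big)=(1+u)F(x)+\nabla F(x)\cdot My+\tfrac12(My)^{\mathsf T}\nabla^2F(x)\,My+Q_x(y)+O_F(|y|^4),
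\]
where $Q_x$ is a cubic form with coefficients $O_F(1)$. Average over $y$. The linear terms vanish, the quadratic term gives $\theta LF(x)$ because $M\one=0$, and the last two terms give $O_F(\eps)$. This proves \eqref{eq:stepF}.

For the quadratic form $A$ we can expand exactly, which gives
\[
A(\nu*\eta)-A(\nu)=\E\,\frac{A(My)}{1+u},\qquad \E A(My)=\theta\,LA(\nu)=\theta\,(1-H(\nu)).
\]
The lower bound in \eqref{eq:stepA} follows from $1+u\le3/2$. For the upper bound use $\frac1{1+u}\le1-u+2u^2$. The term $uA(My)$ is a cubic form in $y$ whose coefficients are polynomials in $x$ vanishing at $0$. By independence and \eqref{eq:poly}, its mean is at most $C\eps A(\nu)$ in absolute value. The same bound holds for the mean of $u^2A(My)\le C|x|^2|y|^4$.
\end{proof}

\subsection{The inequality for three and four colors}

\begin{lemma}\label{lem:key}
For $q\in\{3,4\}$ we have $LH+3H\ge A/3$ on $\Delta$.
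\end{lemma}

\begin{proof}
Write $m_k=\av{x^k}$. The claim is equivalent to
\begin{equation}\label{eq:goal}
LV+3V\le3(q-1)-m_2/3.
\end{equation}
Put $s_k=\av{X^k}$ and $w=X(q-X)$. Expanding the definitions gives $\tr M=\av w$ and
\begin{equation}\label{eq:traces}
V=qs_2-2s_3+s_2^2,\qquad \tr M^3=qs_3-3s_4+3s_2s_3-s_2^3,\qquad \av{w^2}=q^2s_2-2qs_3+s_4.
\end{equation}
Since $q(M^2)_{ii}=X_i^2(q-2X_i+s_2)$ and $MX=X(X-s_2)$, we also have
\[
Ls_2=V,\qquad Ls_3=3(qs_3-2s_4+s_2s_3),\qquad L(s_2^2)=2s_2V+4(s_4-2s_2s_3+s_2^3).
\]
Combining these and comparing with \eqref{eq:traces}, we find
\begin{align*}
LV&=q^2s_2-8qs_3+3qs_2^2+16s_4-18s_2s_3+6s_2^3\\
&=3qV-6\tr M^3-2\av{w^2}.
\end{align*}
As $M$ is positive semidefinite, $\tr\big(M(M-I)^2\big)\ge0$. That is, $\tr M^3\ge2V-\av w$. Hence
\begin{equation}\label{eq:LV}
LV+3V\le3(q-3)V+2\av{w(3-w)}.
\end{equation}

Let $q=3$. The right side of \eqref{eq:LV} is at most $9/2$, and $m_2\le2$, so \eqref{eq:goal} holds.

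Let $q=4$. Now $V=3-2m_3+m_2^2$ and $w=3+2x-x^2$, so $\av{w(3-w)}=-m_2+4m_3-m_4$. The right side of \eqref{eq:LV} therefore equals $9-W$, where
\[
W=2m_2-2m_3+2m_4-3m_2^2.
\]
Write
\[
x=(z_1+z_2+z_3,\ z_1-z_2-z_3,\ -z_1+z_2-z_3,\ -z_1-z_2+z_3).
\]
Each of $\pm z_i$ is the average of two coordinates of $x$, so $|z_i|\le1$. We have
\[
m_2=\sum_iz_i^2,\qquad m_3=6z_1z_2z_3,\qquad m_4=\sum_iz_i^4+6\sum_{i<j}z_i^2z_j^2.
\]
Letting $j,k$ denote the two indices other than $i$, we obtain
\[
W=\sum_{i=1}^3\big(2z_i^2-z_i^4-4z_iz_jz_k+6z_j^2z_k^2\big)
=\frac{m_2}3+\sum_{i=1}^3\Big(z_i^2(1-z_i^2)+\frac23(z_i-3z_jz_k)^2\Big)\ge\frac{m_2}3.
\]
This proves \eqref{eq:goal}.
\end{proof}

For general $q$, the value of $LH+3H$ at $x=0$ is $4-q$. So the lemma fails for $q\ge5$, where the KS bound is indeed not tight \cite{Sly}.

\section{Subadditivity of the corrected magnetization}

\subsection{Adding all the branches}

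\begin{lemma}\label{lem:sum}
Let $\eta_0,\dots,\eta_{k-1}$ be weak laws with product $\nu$. Put $t=\sum_jA(\eta_j)$ and $\eps=\sum_jD(\eta_j)$. If $t\le2$, then
\[
ct\le A(\nu)\le t-ct^3+Ct\eps,\qquad D(\nu)\le C(t^2+\eps).
\]
\end{lemma}

\begin{proof}
Let $\mu_0=\delta_0$ and $\mu_{j+1}=\mu_j*\eta_j$, so that $\mu_k=\nu$. Write
\[
\theta_j=A(\eta_j),\qquad \eps_j=D(\eta_j),\qquad t_j=\sum_{i<j}\theta_i,\qquad A_j=A(\mu_j),\qquad H_j=H(\mu_j).
\]
By \eqref{eq:basic} we have $\theta_j^2\le\eps_j\le36\theta_j$. Since $\eta_j$ is weak, $\theta_j\le1/8$.

\emph{Step 1: $A_j$ is of order $t_j$.} By \eqref{eq:stepA} and $H\le1$, the sequence $A_j$ is nondecreasing. So \eqref{eq:poly} gives $|H_i|\le CA_j$ for $i\le j$. Summing \eqref{eq:stepA} now yields $\frac23t_j(1-CA_j)\le A_j\le Ct_j$. As $t_j\le2$, there is a universal $c_0>0$ with
\begin{equation}\label{eq:order}
c_0t_j\le A_j\le Ct_j.
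\end{equation}

\emph{Step 2: the bound on $D$.} Let $F$ be $\av{x^3}$ or $\av{x^4}$. Its Hessian vanishes at $0$, so $LF(0)=0$. By \eqref{eq:poly} and \eqref{eq:order}, $|LF(\mu_j)|\le Ct$. Summing \eqref{eq:stepF} gives $|F(\nu)|\le C(t^2+\eps)$.

\emph{Step 3: a lower bound on $H_j$.} Put $c_1=c_0/24$. By \eqref{eq:stepF}, Lemma \ref{lem:key} and \eqref{eq:order},
\[
H_{j+1}\ge(1-3\theta_j)H_j+8c_1\theta_jt_j-C\eps_j.
\]
On the other hand, $t_j\le2$ and $\theta_j^2\le\eps_j$ give $t_{j+1}^2\le(1-3\theta_j)t_j^2+8\theta_jt_j+\eps_j$. Hence
\[
H_{j+1}-c_1t_{j+1}^2\ge(1-3\theta_j)(H_j-c_1t_j^2)-C\eps_j.
\]
Since $H_0=t_0=0$ and $0\le1-3\theta_j\le1$, induction shows that $H_j\ge c_1t_j^2-C\sum_{i<j}\eps_i$.

\emph{Step 4: the upper bound on $A$.} Insert Step 3 and $A_j\le Ct$ into the upper bound of \eqref{eq:stepA}, and sum over $j$:
\[
A(\nu)\le t-c_1\sum_j\theta_jt_j^2+Ct\eps.
\]
Finally $t_{j+1}^3-t_j^3\le3\theta_jt_j^2+3t\theta_j^2$, so $\sum_j\theta_jt_j^2\ge t^3/3-t\eps$.
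\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Define $t$ and $\eps$ as in Lemma \ref{lem:sum}. We will choose $\kappa$ with $2\kappa\cdot36^2\le1$. Then $A(\nu)+2\kappa R(\nu)\le2$ by \eqref{eq:basic}, which settles the case $t>2$. If $t=0$, then $\nu=\delta_0$ and there is nothing to prove.

Let $0<t\le2$. Apply Lemma \ref{lem:sum}, and use $2t\eps\le\delta t^3+\eps^2/(\delta t)$ with a small universal $\delta$. This gives
\[
A(\nu)\le t-ct^3+C\,\frac{\eps^2}t,\qquad R(\nu)=\frac{D(\nu)^2}{A(\nu)}\le C\Big(t^3+\frac{\eps^2}t\Big).
\]
So $A(\nu)+2\kappa R(\nu)\le t+K\eps^2/t$ for $\kappa$ small enough and $K$ large enough. It remains to note that, by the Cauchy--Schwarz inequality,
\[
\eps^2=\Big(\sum_j\sqrt{A(\eta_j)R(\eta_j)}\Big)^2\le t\sum_jR(\eta_j).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:tree}}

Let $\la_0=\min\{1/6,\sqrt{\kappa/K}\}$ and $|\la|\le\la_0$. Put
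\[
\Phi_\ell(T)=A(\nu_\ell(T))+\kappa R(\nu_\ell(T))\in[0,2].
\]
Apply Proposition \ref{prop:main} to the product \eqref{eq:rec}. Using $R\ge A^3$ on the left, and \eqref{eq:edge} with $K\la^2\le\kappa$ on the right, we get for every tree $T$
\begin{equation}\label{eq:sub}
\Phi_{\ell+1}(T)+\kappa A(\nu_{\ell+1}(T))^3\le\la^2\sum_{j=1}^{\gamma}\Phi_\ell(T_j).
\end{equation}

(a) For a Galton--Watson tree, the right side of \eqref{eq:sub} has mean $d\la^2\,\E\Phi_\ell(T)\le\E\Phi_\ell(T)$. Taking expectations and telescoping gives
\[
\kappa\,\E\sum_{\ell\ge1}A(\nu_\ell(T))^3\le\E\Phi_0(T)\le2.
\]
Hence $A(\nu_\ell(T))\to0$ almost surely.

(b) Let $\Pi$ be a cutset. By K\"onig's lemma, only finitely many vertices can be reached from the root without meeting $\Pi$. Let $\ell$ exceed all their depths. Iterating \eqref{eq:sub} from the root and stopping at $\Pi$ gives $\Phi_\ell(T)\le2\sum_{v\in\Pi}\la^{2|v|}$. If $\br(T)\la^2<1$, this sum can be made arbitrarily small, so $A(\nu_\ell(T))\to0$. \qed

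\section{Coupling the block model to the broadcast process}\label{sec:graph}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
Vertices of colors $i$ and $j$ are joined with probability $qdP(i,j)/n$. Fix a vertex $u$ and a depth $\ell\ge1$. Let $B$ be the subgraph induced by the vertices within distance $\ell$ of $u$, and let $U$ be the set of vertices at distance less than $\ell$. Let $\mathcal F$ be generated by $G$ and the colors outside $U$. Let $T$ be a Poisson$(d)$ Galton--Watson tree.

\emph{Step 1: the neighborhood of $u$.} With high probability each color class has size $n/q+o(n)$. Condition on the colors and explore $B$ breadth first. While boundedly many vertices have been found, the numbers of new neighbors of each color $j$ of a vertex of color $i$ are independent, with distributions
\[
\mathrm{Bin}\big(n/q+o(n),\,qdP(i,j)/n\big)\longrightarrow\mathrm{Poi}(dP(i,j)).
\]
The chance of any further edge among the vertices found is $O(1/n)$. These independent Poisson counts describe the broadcast model on $T$. So the isomorphism class of the colored rooted graph $B$ converges in distribution to that of the first $\ell$ generations of the colored tree $T$. There are countably many classes, so the convergence holds in total variation. In particular $|U|$ is tight, and by symmetry $\P(v\in U)\to0$ for any fixed $v\ne u$.

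\emph{Step 2: the posterior of $\sigma_u$.} With high probability $B$ is a tree with at most $\log n$ vertices, and the number of vertices of each color outside $U$ is within $n^{2/3}$ of $n/q$. Work on this event, which belongs to $\mathcal F$. Let $\tau$ be a coloring that agrees with $\sigma$ outside $U$. Then $\P(\sigma=\tau\mid\mathcal F)$ is proportional to
\[
\prod_{vw\in E(B)}P(\tau_v,\tau_w)\prod_{\substack{vw\notin E(G)\\ \{v,w\}\cap U\ne\emptyset}}\Big(1-\frac{qd}nP(\tau_v,\tau_w)\Big).
\]
The rows of $P$ sum to one, so $\sum_{w\notin U}\frac{qd}nP(i,\sigma_w)=d+O(n^{-1/3})$ for every color $i$. The pairs inside $B$ affect the logarithm of the second product by only $O(\log^2n/n)$. That product is therefore $\exp(-d|U|+o(1))$, uniformly in $\tau$. The first product is the broadcast weight on $B$. Hence the conditional law of $\sigma_u$ given $\mathcal F$ is within $o(1)$ of the broadcast posterior on $B$ given the colors at depth $\ell$.

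Put $\xi^i_v=\one(\sigma_v=i)-1/q$. Together with Step 1, we have shown that
\[
\lim_{n\to\infty}\E\big|\E[\xi_u^i\mid\mathcal F]\big|=\frac1q\,\E\int|x_i|\,d\nu_\ell(T)\le\E\sqrt{A(\nu_\ell(T))}.
\]
By hypothesis and bounded convergence, the right side tends to $0$ as $\ell\to\infty$.

\emph{Step 3: two point correlations.} Let $v\ne u$ and $f:[q]\to[-1,1]$. The variable $f(\sigma_v)\one(v\notin U)$ is $\mathcal F$-measurable, so
\[
\E\big|\E[\xi_u^if(\sigma_v)\mid G]\big|\le\P(v\in U)+\E\big|\E[\xi_u^i\mid\mathcal F]\big|.
\]
Letting $n\to\infty$ and then $\ell\to\infty$ shows that the left side tends to $0$. By color symmetry $\P(\sigma_v=1\mid G)=1/q$, so taking $f$ to be the indicator of color $1$ gives \eqref{eq:twopoint}.

\emph{Step 4: the overlap.} Let $S\subseteq[n]$ be any set determined by $G$. By Step 3 and the symmetry between pairs of vertices,
\[
\E\Big(\sum_{u\in S}\xi_u^i\Big)^2\le n+\sum_{u\ne v}\E\big|\E[\xi_u^i\xi_v^i\mid G]\big|=o(n^2).
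\]
For every permutation $\Gamma$ we have
\[
\Big|\,\big|\{u:\hat\sigma_u=\Gamma(\sigma_u)\}\big|-\frac nq\Big|
=\Big|\sum_{i}\ \sum_{u:\,\hat\sigma_u=\Gamma(i)}\xi_u^i\Big|
\le\sum_{i,j}\Big|\sum_{u:\,\hat\sigma_u=j}\xi_u^i\Big|.
\]
The last expression does not depend on $\Gamma$ and has mean $o(n)$. This proves \eqref{eq:overlap}.
\end{proof}

\begin{thebibliography}{GWSV11}

\bibitem[AS18]{AS} E. Abbe and C. Sandon, \emph{Proof of the achievability conjectures for the general stochastic block model}, Comm. Pure Appl. Math. \textbf{71} (2018).

\bibitem[BCMR06]{BCMR} C. Borgs, J. Chayes, E. Mossel and S. Roch, \emph{The Kesten--Stigum reconstruction bound is tight for roughly symmetric binary channels}, FOCS 2006; arXiv:math/0604366.

\bibitem[DKMZ11]{DKMZ} A. Decelle, F. Krzakala, C. Moore and L. Zdeborov\'a, \emph{Asymptotic analysis of the stochastic block model for modular networks and its algorithmic applications}, Phys. Rev. E \textbf{84} (2011), 066106.

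\bibitem[EM22]{EM} A. El Alaoui and A. Montanari, \emph{An information-theoretic view of stochastic localization}, IEEE Trans. Inform. Theory \textbf{68} (2022); arXiv:2109.00709.

\bibitem[GLM18]{GLM} L. Gulikers, M. Lelarge and L. Massouli\'e, \emph{An impossibility result for reconstruction in the degree-corrected stochastic block model}, Ann. Appl. Probab. \textbf{28} (2018); arXiv:1511.00546.

\bibitem[GWSV11]{GWSV} D. Guo, Y. Wu, S. Shamai and S. Verd\'u, \emph{Estimation in Gaussian noise: properties of the minimum mean-square error}, IEEE Trans. Inform. Theory \textbf{57} (2011); arXiv:1004.3332.

\bibitem[MM06]{MM} M. M\'ezard and A. Montanari, \emph{Reconstruction on trees and spin glass transition}, J. Stat. Phys. \textbf{124} (2006).

\bibitem[MNS15]{MNS} E. Mossel, J. Neeman and A. Sly, \emph{Reconstruction and estimation in the planted partition model}, Probab. Theory Related Fields \textbf{162} (2015).

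\bibitem[MSS25]{MSS} E. Mossel, A. Sly and Y. Sohn, \emph{Exact phase transitions for stochastic block models and reconstruction on trees}, Ann. Probab. \textbf{53} (2025), 967--1018; arXiv:2212.03362.

\bibitem[Ope26a]{O3} OpenAI, \emph{The exact reconstruction threshold for the three-state symmetric channel}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[Ope26b]{O4} OpenAI, \emph{The reconstruction threshold for the ferromagnetic four-state Potts model}, preprint, October 2026, \texttt{github.com/openai/math}.

\bibitem[Ope26c]{Ocap} OpenAI, \emph{A capacity criterion for four-state Potts reconstruction on trees}, preprint, October 2026, \texttt{github.com/openai/math}.

\bibitem[RSZ19]{RSZ} F. Ricci-Tersenghi, G. Semerjian and L. Zdeborov\'a, \emph{Typology of phase transitions in Bayesian inference problems}, Phys. Rev. E \textbf{99} (2019); arXiv:1806.11013.

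\bibitem[Sly11]{Sly} A. Sly, \emph{Reconstruction for the Potts model}, Ann. Probab. \textbf{39} (2011), 1365--1406.

\end{thebibliography}
\end{document}
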